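# What does a degree of freedom cost in feedback? A $D\ln D$ law for MIMO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a block-fading downlink in which a Base Station (BS) with $M$ antennas serves $N$ users with $K$ antennas each, and the channel changes every $T$ symbols. Each user may feed back any causal function of its own channel and its own received signal. The BS may use any code, and the decoders know all channel matrices. We seek the least total feedback rate, $b\ln P$ nats per channel use, that supports a sum-rate $D\ln P$ as the Signal to Noise Ratio (SNR) $P$ grows. Let $\Lambda=\ln\frac{D}{K+T}\ge0$. First, it is shown that $b\ge D\,(\Lambda-4\ln(1+\Lambda)-4)$ is necessary, for every $M$ and $N$. Next, it is shown that $b=D(\Lambda+5)$ is sufficient once $M$ and $N$ are at least $2D(\Lambda+5)$. The minimum is therefore $(1+o(1))D\ln\frac{D}{K+T}$ as $D/(K+T)\to\infty$. In fast fading with single-antenna users this is $D\ln D$, compared with $D(D-1)$ for zero-forcing with quantized channel vectors. In particular, no scheme keeps the number of feedback bits per delivered bit bounded. The lower bound holds even if each user knows the entire future of its own channel.

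## I. INTRODUCTION

In a Multiple-Input Multiple-Output Broadcast Channel (MIMO-BC), a BS with perfect Channel State Information (CSI) can send as many parallel streams as there are antennas on the smaller side of the channel [2], [3]. Under isotropic fading and without CSI at the BS, the multiplexing gain drops to that of one user. The rest of the gain has to be paid for with feedback.

Bayesteh and Khandani [1] ask for the minimum price. They show that the feedback used by random beam-forming [4] has the optimal order at fixed SNR. For $K<M$ and high SNR, they give a necessary and a sufficient amount, both of order $M^2\ln P$ per fading block when $K$ is fixed. Their necessary condition assumes that the users quantize their channel matrices and that the BS uses Dirty-Paper Coding.

References [5] and [6] analyze zero-forcing and block diagonalization with quantized CSI. There, $D$ Degrees of Freedom (DoF) cost $D(D-K)\ln P$ nats per block. Davoodi and Jafar [7] prove a converse for all codes in terms of the precision of the CSI at the BS. In all these works, the feedback describes the channel.

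Maddah-Ali and Tse [8] show that outdated CSI gives $N/(1+\frac12+\cdots+\frac1N)$ DoF with $N$ antennas and $N$ single-antenna users. Reference [9] finds that, with quantized CSI, this scheme uses about $(N^2/T)\ln P$ nats of feedback per channel use. References [10] and [11] determine how often current CSI has to be available. Feedback of the received signals is also known to be useful [12], [13]. However, we are not aware of a lower bound on the feedback rate which covers such feedback and grows faster than the throughput. This leaves two questions. i) Is a quadratic amount of feedback needed when the users may send anything? ii) If not, can the feedback be proportional to the throughput, and what is the correct law?

We answer both questions when $D$ is large compared with $K+T$. The minimum total feedback is
$$(1+o(1))\,D\ln\frac{D}{K+T}\,\ln P\quad\text{nats per channel use.}$$
The main contribution is the converse, which places no restriction on the code or on the memory of the feedback. The matching scheme combines a truncated form of [8] with ergodic interference alignment [14].

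The converse reveals the messages and the feedback of a random fraction $p$ of the users. Each remaining message must leave a trace, either in the revealed feedback or at a virtual receiver with few antennas. For $p$ well above $(K+T)/D$, the virtual receiver is too small to account for these traces. Each such scale of $p$ then uses up its own share of the feedback, and integrating $dp/p$ produces the logarithm. The proof borrows Frostman measures and the Fourier approach to projections from geometric measure theory [15]. It also uses an idea close to the density-restoring partitions of [16], a chain rule in the spirit of [17], and Russo's formula [18].

Section II gives the model. Section III proves the necessary and the sufficient conditions, and Section IV concludes.

Logarithms are natural. The symbols $H(\cdot)$, $h(\cdot)$ and $I(\cdot\,;\cdot)$ denote entropy, differential entropy and mutual information, while channel matrices are written in bold. We write $(\cdot)^\dagger$ for the conjugate transpose, $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\preceq$ for the positive semi-definite order. For a set $S$ of users, $W_S=(W_k)_{k\in S}$, and $S+k$ means $S\cup\{k\}$.

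## II. SYSTEM MODEL

Transmission lasts for $n$ blocks of $T$ channel uses. In block $\tau$, user $k$ receives
$$\mathbf Y_{k,\tau}=\mathbf H_{k,\tau}\mathbf X_\tau+\mathbf Z_{k,\tau},\tag{1}$$
where $\mathbf X_\tau\in\mathbb C^{M\times T}$, $\mathbf H_{k,\tau}\in\mathbb C^{K\times M}$ and $\mathbf Z_{k,\tau}\in\mathbb C^{K\times T}$. All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables. Dropping $\tau$ denotes the whole sequence. We write $\mathbf H_{\rm all}$ for the channels of all users and $\mathbf H_{-k}$ for those of all users except $k$.

The messages $W=(W_1,\dots,W_N)$ are uniform, and independent of each other, of the channels and of the noise. A code consists of the following deterministic maps.

- Before each channel use, every user sends the BS a symbol from a finite alphabet, over a private noiseless link. The symbol is any function of that user's past outputs and of its own channel matrices up to the current block. The sequence sent by user $k$ is $F_k$, and $F=(F_1,\dots,F_N)$.
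- Each channel input is any function of $W$ and of the feedback received so far, subject to $\mathbb E\|\mathbf X\|^2\le nTP$.
- At the end, user $k$ decodes $W_k$ from $(\mathbf Y_k,\mathbf H_{\rm all})$. Global CSI at the decoders is the usual assumption in [8], [11].

A pair $(R,B)$ is *achievable* if there are codes with $n\to\infty$ and vanishing error probability such that
$$\frac1{nT}\sum_kH(W_k)\to R,\qquad \limsup\frac1{nT}\sum_kH(F_k)\le B.\tag{2}$$
Measuring feedback by entropy allows for variable-length feedback. Let $b^*(D)$ be the infimum of all $b$ for which there are achievable pairs with $\liminf R/\ln P\ge D$ and $\limsup B/\ln P\le b$ as $P\to\infty$. Throughout, $D\ge K+T$ and
$$\Lambda\triangleq\ln\frac{D}{K+T}.$$

## III. ASYMPTOTIC ANALYSIS

### A. The necessary amount of feedback

We begin with a bound that holds at every SNR. In this subsection, the feedback of user $k$ may depend on the whole sequence $\mathbf H_k$, including its future.

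**Theorem 1** *For each integer $u\ge3$ there is a constant $c=c(M,K,T,u)$ such that every achievable pair and every $p_0\in(0,1)$ satisfy*
$$\Big[R-\frac{3(R+B)}{u}-Nc\Big]\ln\frac1{p_0}\ \le\ B+\frac{u^2(K+T)}{p_0}\ln(1+P).\tag{3}$$

**Proof-** Lemmas 1 and 2 enclose the input in a random set, inside which it is well spread and which a virtual receiver can identify. Lemma 3 uses this set to bound what one user and the BS can know in common. Lemma 4 brings in causality. We then average over random sets of users.

Below, $c$ denotes constants that depend only on $M,K,T,u$ and may change from line to line. Put
$$a=u(K+T),\qquad g=a+2T.$$
An *observer* is a pair $\mathcal O=(\mathbf G,\mathbf Y')$ with $\mathbf Y'_\tau=\mathbf G_\tau\mathbf X_\tau+\mathbf Z'_\tau$ and $\mathbf G_\tau\in\mathbb C^{g\times M}$. The entries of $\mathbf G$ and $\mathbf Z'$ are i.i.d. $\mathcal{CN}(0,1)$, independent of everything else. An observer sends no feedback.

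A *cell* with centers $\bar x_\tau\in\mathbb C^{M\times T}$ and Hermitian $T\times T$ shapes $Q_\tau\succeq\mathbf I$ is the set
$$C=\big\{x:\ (x_\tau-\bar x_\tau)^\dagger(x_\tau-\bar x_\tau)\preceq Q_\tau,\ \ \tau=1,\dots,n\big\}.$$
Its *size* is $|C|=\prod_\tau\det Q_\tau$. We write $\Delta_\tau=x_\tau-\bar x_\tau$.

**Lemma 1** *Let $\mathbf X$ take finitely many values. There is a measure $m$ on its support with*
$$m(C)\le|C|^a\quad\text{for every cell }C,\tag{4}$$
*and a random cell $\Gamma$, with finitely many values and law $\nu$, such that*
$$\Pr\{\Gamma=C,\ \mathbf X=x\}=\nu(C)\,|C|^{-a}\,m(x)\,\mathbb 1\{x\in C\}.\tag{5}$$

**Proof-** Let $\mu$ be the law of $\mathbf X$. For each nonempty subset $A$ of the support, fix a cell $C_A\supseteq A$ of minimum size, which exists by compactness. Maximize $\sum_x\mu(x)\ln m(x)$ subject to $m(A)\le|C_A|^a$ for all $A$. The maximizer is positive and satisfies (4).

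The Karush-Kuhn-Tucker conditions give multipliers $\lambda_A\ge0$ with
$$\mu(x)=m(x)\sum_{A\ni x}\lambda_A,$$
where $\lambda_A>0$ only if $m(A)=|C_A|^a$. For such $A$, (4) shows that $C_A$ contains no point of the support outside $A$. Give the pair $(C_A,x)$ probability $\lambda_Am(x)\mathbb 1\{x\in A\}$. Then $\mathbf X$ has law $\mu$, and $\nu(C_A)=\lambda_A|C_A|^a$, which yields (5). ∎

Two consequences of (4) are proved in the Appendix. For every cell $C$,
$$\int\prod_\tau\det\big(\mathbf I+Q_\tau^{-1}\Delta_\tau^\dagger\Delta_\tau\big)^{-g}\,dm(x)\le c^n|C|^a.\tag{6}$$
Moreover, for every $x'\in C$ and all $\xi_\tau\in\mathbb C^{T\times K}$,
$$\int_Ce^{-\frac14\sum_\tau\|(x_\tau-x'_\tau)\xi_\tau\|^2}dm(x)\le c^n|C|^a\prod_\tau\left[\frac{\det(\mathbf I+\xi_\tau^\dagger\xi_\tau)}{\det(\mathbf I+\xi_\tau^\dagger Q_\tau\xi_\tau)}\right]^a.\tag{7}$$

**Lemma 2** *The cell of Lemma 1 satisfies $I(\mathbf X;\Gamma|\mathcal O)\le cn$.*

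**Proof-** For a cell $C$, let
$$w_C(\mathcal O)=\exp\Big(-\sum_\tau\big\|(\mathbf Y'_\tau-\mathbf G_\tau\bar x_\tau)Q_\tau^{-1/2}\big\|^2\Big).$$
Given $\mathbf X=x$, the $g$ rows of $\mathbf Y'_\tau-\mathbf G_\tau\bar x_\tau$ are independent centered Gaussian vectors with covariance $\Delta_\tau^\dagger\Delta_\tau+\mathbf I$. Hence $\mathbb E\{w_C|\mathbf X=x\}$ is at most the integrand in (6). If $x\in C$, we also have $\mathbb E\{-\ln w_C|\mathbf X=x\}\le2gTn$.

Define
$$\Omega(\mathcal O)=\sum_C\nu(C)|C|^{-a}w_C(\mathcal O),\qquad q(C|\mathcal O)=\frac{\nu(C)|C|^{-a}w_C(\mathcal O)}{\Omega(\mathcal O)}.$$
Since $\Gamma$ and $\mathcal O$ are independent given $\mathbf X$,
$$\begin{aligned}I(\mathbf X;\Gamma|\mathcal O)&\le\mathbb E\ln\frac{\Pr\{\Gamma|\mathbf X\}}{q(\Gamma|\mathcal O)}\overset{(a)}=\mathbb E\ln\frac{m(\mathbf X)\Omega(\mathcal O)}{\mu(\mathbf X)}-\mathbb E\ln w_\Gamma(\mathcal O)\\&\overset{(b)}\le\ln\sum_xm(x)\,\mathbb E\{\Omega(\mathcal O)|\mathbf X=x\}+2gTn\ \overset{(c)}\le\ cn,\end{aligned}$$
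where $(a)$ uses (5), $(b)$ is Jensen's inequality, and $(c)$ uses (6). ∎

The next lemma concerns a quantity $V$ that both the BS and one user know. It shows that whatever part of $V$ an observer misses must be paid for with information about that user's channel and noise.

**Lemma 3** *Let $U$ take finitely many values, let $\mathbf X$ and $V$ be functions of $U$, and let $\Xi$ be any side information. Let $(\mathbf H,\mathbf Z)$ have the law of one user's channel and noise, and let $\mathbf Y_\tau=\mathbf H_\tau\mathbf X_\tau+\mathbf Z_\tau$. The pair $(\mathbf H,\mathbf Z)$ may depend on $(U,\Xi)$ in any way, with $\kappa\triangleq I(\mathbf H,\mathbf Z;U,\Xi)<\infty$. Then, for a new observer $\mathcal O$,*
$$H(V|\Xi,\mathcal O)\le H(V|\Xi,\mathbf H,\mathbf Y)+\kappa-I(\mathbf H;\Xi)+\frac{\kappa+H(V)}u+cn.\tag{8}$$

**Proof-** Apply Lemma 1 to the conditional law of $\mathbf X$ given each value of $\Xi$. Taking the multipliers of least norm makes this choice measurable. Draw $\Gamma$ from $(\mathbf X,\Xi)$ with fresh randomness, and put $\mathcal C=(\Xi,\Gamma)$. By Lemma 2,
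$$H(V|\Xi,\mathcal O)\le H(V|\mathcal C)+I(\mathbf X;\Gamma|\Xi,\mathcal O)\le H(V|\mathcal C)+cn.\tag{9}$$
Since $V$ is a function of $U$,
$$H(V|\mathcal C)\le H(V|\Xi,\mathbf H,\mathbf Y)+I(U;\mathbf H,\mathbf Y|\mathcal C)-I(U;\mathbf H,\mathbf Y|\mathcal C,V).\tag{10}$$
We bound the last two terms separately.

*Upper bound on the first term.* We have
$$I(U;\mathbf H,\mathbf Y|\mathcal C)=I(U;\mathbf H|\mathcal C)+h(\mathbf Y|\mathbf H,\mathcal C)-h(\mathbf Z|\mathbf H,\mathcal C,U).$$
Given $(U,\Xi)$, the cell is independent of $(\mathbf H,\mathbf Z)$. Therefore
$$I(U;\mathbf H|\mathcal C)\le I(\mathbf H;U,\Xi)-I(\mathbf H;\Xi),\qquad h(\mathbf Z|\mathbf H,\mathcal C,U)=h(\mathbf Z)-I(\mathbf Z;U,\Xi|\mathbf H).$$
Let $\bar x_\tau,Q_\tau$ be the parameters of $\Gamma$. Since $\mathbf X\in\Gamma$ and $Q_\tau\succeq\mathbf I$,
$$\big\|(\mathbf Y_\tau-\mathbf H_\tau\bar x_\tau)Q_\tau^{-1/2}\big\|\le\|\mathbf H_\tau\|+\|\mathbf Z_\tau\|.$$
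A change of variables and the Gaussian bound on entropy give $h(\mathbf Y|\mathbf H,\mathcal C)\le K\,\mathbb E\ln|\Gamma|+cn$. Combining these facts,
$$I(U;\mathbf H,\mathbf Y|\mathcal C)\le\kappa-I(\mathbf H;\Xi)+K\,\mathbb E\ln|\Gamma|+cn.\tag{11}$$

*Lower bound on the second term.* Fix a value of $(\mathcal C,V)$. Let $\mathbf X',\mathbf X''$ be independent draws from the corresponding conditional law of $\mathbf X$. Let $p_Z$ be the noise density, and for a channel sequence $\mathbf h$ define
$$\Psi(\mathbf h)=\sup_y\ \mathbb E_{\mathbf X'}\,p_Z(y-\mathbf h\mathbf X').$$
The variational lower bound on mutual information holds for any joint law, and gives
$$I(U;\mathbf H,\mathbf Y|\mathcal C,V)\ge\mathbb E\ln\frac{p_Z(\mathbf Y-\mathbf H\mathbf X)}{\mathbb E_{\mathbf X'}p_Z(\mathbf Y-\mathbf H\mathbf X')}\ge-h(\mathbf Z)-\mathbb E\ln\Psi(\mathbf H).\tag{12}$$
Let $\|\cdot\|_u$ denote the $L^u$ norm under the unconditional Gaussian law of $\mathbf H$. Apply the Donsker-Varadhan inequality to $u\ln\Psi$ for each value of $(\mathcal C,V)$. Since $I(\mathbf H;\mathcal C,V)\le\kappa$, averaging gives
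$$\mathbb E\ln\Psi(\mathbf H)\le\frac\kappa u+\mathbb E\ln\|\Psi\|_u.\tag{13}$$

By Fourier inversion,
$$\Psi(\mathbf h)\le c^n\int|\chi(\mathbf h,\xi)|\,e^{-\|\xi\|^2/4}d\xi,\qquad\chi(\mathbf h,\xi)=\mathbb E_{\mathbf X'}\,e^{\mathrm i\,\mathrm{Re}\sum_\tau\mathrm{Tr}(\mathbf h_\tau\mathbf X'_\tau\xi_\tau)},$$
where $\xi_\tau\in\mathbb C^{T\times K}$. Since $|\chi|\le1$ and $u\ge2$,
$$\|\chi(\cdot,\xi)\|_u^u\le\|\chi(\cdot,\xi)\|_2^2=\mathbb E\,e^{-\frac14\sum_\tau\|(\mathbf X'_\tau-\mathbf X''_\tau)\xi_\tau\|^2}.$$
By (5), the law of $\mathbf X'$ is at most $m/(|\Gamma|^a\Pr\{V|\mathcal C\})$ on $\Gamma$, and it vanishes elsewhere. Also $\mathbf X''\in\Gamma$. Thus (7), Minkowski's inequality and $a/u=K+T$ yield
$$\begin{aligned}\|\Psi\|_u&\le\frac{c^n}{\Pr\{V|\mathcal C\}^{1/u}}\prod_\tau\int\frac{\det(\mathbf I+\xi_\tau^\dagger\xi_\tau)^{K+T}e^{-\|\xi_\tau\|^2/4}}{\det(\mathbf I+\xi_\tau^\dagger Q_\tau\xi_\tau)^{K+T}}\,d\xi_\tau\\&\le\frac{c^n\,|\Gamma|^{-K}}{\Pr\{V|\mathcal C\}^{1/u}}.\end{aligned}$$
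For the last step, note that the numerator of the integrand is bounded. The substitution $\xi_\tau\mapsto Q_\tau^{-1/2}\xi_\tau$ then gives $(\det Q_\tau)^{-K}$ times the finite integral (24) of the Appendix. Together with (12) and (13), this shows that
$$I(U;\mathbf H,\mathbf Y|\mathcal C,V)\ge K\,\mathbb E\ln|\Gamma|-\frac{\kappa+H(V)}u-cn.\tag{14}$$
Substitute (11) and (14) into (10). The terms $K\,\mathbb E\ln|\Gamma|$ cancel, and (9) gives (8). ∎

We now return to the broadcast channel and fix a code. Put
$$U=(W,F),\qquad V_k=(W_k,F_k),\qquad\omega_k=(\mathbf H_k,\mathbf Z_k).$$
List all feedback symbols in the order in which they are sent, as $f_1,f_2,\dots$, breaking ties by user index. Let $s(i)$ be the sender of $f_i$. Write $f^{<i}$ for the earlier symbols, and $f_S^{<i}$ for those among them sent by users in $S$.

The symbol $f_i$ is a function of $(\omega_{s(i)},W,f^{<i})$. Fixing $(W,f^{<i})$ therefore imposes a separate constraint on each $\omega_k$, so the $\omega_k$ remain independent given $(W,f^{<i})$. In particular, $I(\omega_k;f_i|W,f^{<i},\mathbf H_{-k})=0$ whenever $s(i)\ne k$. By the chain rule,
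$$\kappa_k\triangleq I(\omega_k;U,\mathbf H_{-k})=\sum_{i:\,s(i)=k}H(f_i|W,f^{<i},\mathbf H_{-k})\le H(F_k).\tag{15}$$

Let $\mathcal O_1,\dots,\mathcal O_u$ be observers with independent channels and noises, and let $\mathcal O^j$ denote the first $j$ of them. For a set $S$ of users and $0\le j<u$, define
$$\phi_i(S)=H(f_i|W_S,f_S^{<i},\mathbf H_{\rm all}),\qquad\psi_j(S)=I(U;\mathcal O^j|W_S,F_S,\mathbf H_{\rm all}).$$
For $k\notin S$, define
$$\Phi_{k,j}(S)=\sum_{i:\,s(i)\in S}\big[\phi_i(S)-\phi_i(S+k)\big]+\psi_j(S)-\psi_j(S+k).\tag{16}$$
This measures how much the message and the past feedback of user $k$ help to predict the feedback of $S$, and then the observers.

**Lemma 4** *For $k\notin S$, let $\Xi_j=(W_S,F_S,\mathbf H_{-k},\mathcal O^j)$. Then*
$$\Phi_{k,j}(S)\ge H(W_k)+\kappa_k-I(\mathbf H_k;\Xi_j)-H(V_k|\Xi_j).\tag{17}$$

**Proof-** The chain rule gives
$$\sum_{i:\,s(i)\in S}\phi_i(S)=H(F_S|W_S,\mathbf H_{\rm all}),\qquad\sum_{i:\,s(i)\in S+k}\phi_i(S+k)=H(F_S,F_k|W_S,W_k,\mathbf H_{\rm all}).$$
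As $W_k$ is independent of $(W_S,\mathbf H_{\rm all})$, the first sum minus the second is $H(W_k)-H(V_k|W_S,F_S,\mathbf H_{\rm all})$. Also,
$$\psi_j(S)-\psi_j(S+k)=I(V_k;\mathcal O^j|W_S,F_S,\mathbf H_{\rm all}).\tag{18}$$
Hence
$$\Phi_{k,j}(S)=H(W_k)-H(V_k|\Xi_j,\mathbf H_k)+\sum_{i:\,s(i)=k}\phi_i(S+k).$$
Let $A_i=(W_{S+k},f_{S+k}^{<i},\mathbf H_{-k})$. Then $\phi_i(S+k)=H(f_i|A_i)-I(f_i;\mathbf H_k|A_i)$. By (15), $\sum_{s(i)=k}H(f_i|A_i)\ge\kappa_k$. Furthermore,
$$\sum_{s(i)=k}I(f_i;\mathbf H_k|A_i)\le\sum_{s(i)\in S+k}I(f_i;\mathbf H_k|A_i)=I(F_{S+k};\mathbf H_k|W_{S+k},\mathbf H_{-k})\le I(\mathbf H_k;V_k,\Xi_j).$$
Finally, $H(V_k|\Xi_j,\mathbf H_k)+I(\mathbf H_k;V_k,\Xi_j)=H(V_k|\Xi_j)+I(\mathbf H_k;\Xi_j)$, which gives (17). ∎

We can now finish the proof of the theorem. Apply Lemma 3 to user $k$, with $V=V_k$, $\Xi=\Xi_j$ and $\mathcal O=\mathcal O_{j+1}$. The observers depend on the other variables only through $U$, so $\kappa=\kappa_k\le H(V_k)$. The feedback $F_k$ is a function of $(\mathbf H_k,\mathbf Y_k)$, so Fano's inequality gives $H(V_k|\Xi_j,\mathbf H_k,\mathbf Y_k)=o(n)$. When (8) is inserted into (17), the terms $\kappa_k-I(\mathbf H_k;\Xi_j)$ cancel, leaving
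$$\Phi_{k,j}(S)\ge H(W_k)-I(V_k;\mathcal O_{j+1}|\Xi_j)-\frac{2H(V_k)}u-cn-o(n).$$
Let $\Phi_k$ and $\psi$ be the averages of $\Phi_{k,j}$ and $\psi_j$ over $j=0,\dots,u-1$. Since $\sum_jI(V_k;\mathcal O_{j+1}|\Xi_j)\le H(V_k)$, every $S$ not containing $k$ satisfies
$$\Phi_k(S)\ge e_k\triangleq H(W_k)-\frac3u\big[H(W_k)+H(F_k)\big]-cn-o(n).\tag{19}$$

Now let $S$ contain each user independently with probability $p$, and define
$$\bar\phi(p)=\sum_i\mathbb E\,\phi_i(S+s(i)),\qquad\bar\psi(p)=\mathbb E\,\psi(S).$$
For any set function $\theta$, Russo's formula states that
$$\frac d{dp}\mathbb E\,\theta(S)=\sum_k\mathbb E\big[\theta(S+k)-\theta(S\setminus k)\big].$$
The $i$th term of (16) is present only when $s(i)\in S$, which has probability $p$. Hence
$$\sum_ke_k\le\sum_k\mathbb E\,\Phi_k(S\setminus k)=-p\,\bar\phi'(p)-\bar\psi'(p).\tag{20}$$
By (18), $\bar\psi'\le0$. Dividing (20) by $p$ and integrating over $[p_0,1]$ gives
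$$\ln\frac1{p_0}\sum_ke_k\le\bar\phi(p_0)+\frac{\bar\psi(p_0)}{p_0}.\tag{21}$$

In $\phi_i(S+s(i))$, the conditioning includes all earlier symbols of the same sender. Thus $\bar\phi(p_0)\le\sum_kH(F_k)$. By the power constraint, each antenna of an observer contributes at most $nT\ln(1+P)$ to $\psi_j$. Therefore
$$\bar\psi(p_0)\le\frac{u-1}2\,g\,nT\ln(1+P)\le u^2(K+T)\,nT\ln(1+P).$$
Dividing (21) by $nT$ and letting $n\to\infty$ proves (3). ∎

**Theorem 2** *For all $M,N,K,T$ and all $D\ge K+T$,*
$$b^*(D)\ge D\,\big[\Lambda-4\ln(1+\Lambda)-4\big].\tag{22}$$

**Proof-** Suppose that $D$ DoF are achieved with feedback $b\ln P$. We may assume $b\le D\Lambda$ and $\Lambda>4\ln(1+\Lambda)+4$, since otherwise there is nothing to prove. Choose
$$u=\lceil\Lambda(1+\Lambda)\rceil\le(1+\Lambda)^2,\qquad p_0=\frac{u^2(K+T)}D.$$
Then $\ln(1/p_0)=\Lambda-2\ln u$ lies in $(0,\Lambda)$. Dividing (3) by $\ln P$ and letting $P\to\infty$ gives
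$$\Big[D-\frac{3(D+b)}u\Big](\Lambda-2\ln u)\le b+D.$$
Since $3(D+b)\Lambda/u\le3D$, we obtain $b\ge D(\Lambda-2\ln u-4)$, which implies (22). ∎

### B. The sufficient amount of feedback

**Theorem 3** *If $D\ge K+T$ and $\min(M,N)\ge2D(\Lambda+5)$, then*
$$b^*(D)\le D\,(\Lambda+5).\tag{23}$$

**Proof-** We use $N'=\min(M,N)$ users. Put
$$\gamma=\max(K,T/2),\qquad J=\lceil2D/\gamma\rceil\ge2,\qquad\sigma=\sum_{j=1}^{J-1}\frac1j.$$
As $\gamma\ge(K+T)/3$, we have $\sigma\le1+\ln(2D/\gamma)\le\Lambda+3$. The hypothesis then gives $N'-J\ge2D\sigma$ and $N'\ge5D\ge TJ$.

An *order-$j$ string* is a bit string known to the BS and wanted by all users of a set of size $j$. Phase $j$ starts with one such string for every set of size $j$. These strings have equal lengths, with total $L_j$ nats. The order-1 strings are the messages.

Different transmissions use disjoint blocks and independent random codebooks. When $r$ antennas are active, the code symbols are i.i.d. and uniform on a disk of radius $\sqrt{P/r}$, so the power constraint holds surely. We let $n\to\infty$ first, and we omit factors $1+o(1)$ as $P\to\infty$.

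*Phases $j=1,\dots,J-1$.* These follow [8], with the overheard signals themselves fed back. Let $r=N'-j$.

1. For each set $S$ of size $j$, the BS sends the string of $S$ from $r$ antennas, at rate $r\ln P$.
2. Each of the $r$ users $v\notin S$ quantizes the output of its first antenna. Real and imaginary parts are rounded to integers and clipped at $\pm\sqrt P\ln P$. The user feeds back the resulting string $q_{S,v}$, which costs $\ln P$ nats per sample.
3. For each set $A$ of size $j+1$, the BS fixes $v_0\in A$. The order-$(j+1)$ string of $A$ consists of the $j$ sums $q_{A\setminus v,v}\oplus q_{A\setminus v_0,v_0}$, for $v\in A\setminus v_0$.

The strings $(q_{S,v})_{v\notin S}$ and the channel matrices suffice to decode the string of $S$. To see this, let $\mathbf H_0$ be the $r\times r$ channel. Clipping has vanishing probability. Without clipping, the quantized outputs determine $\mathbf H_0\mathbf x$ up to an error of bounded power. Since $\mathbb E\big|\ln|\det\mathbf H_0|\big|<\infty$, the conditional entropy of $\mathbf x$ is $o(\ln P)$. The mutual information per channel use is thus $r\ln P$, and the channel coding theorem applies.

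Each $k\in A$ knows $q_{A\setminus k,k}$. It therefore recovers all $j+1$ strings $q_{A\setminus v,v}$ from the order-$(j+1)$ string of $A$. Consequently, a user who has all its order-$(j+1)$ strings can decode all its order-$j$ strings.

Phase $j$ takes $L_j/(r\ln P)$ channel uses and $L_j$ nats of feedback. It produces
$$L_{j+1}=\binom{N'}{j+1}\frac jr\,\frac{L_j}{\binom{N'}j}=\frac j{j+1}L_j,\qquad\text{so that}\quad L_j=\frac{L_1}j.$$

*Phase $J$, case $\gamma=K$.* The BS multicasts each order-$J$ string from $K$ antennas, at rate $K\ln P$. No feedback is needed.

*Phase $J$, case $\gamma=T/2>K$.* We use the pairing of [14]. The time is divided equally among all ordered $T$-tuples $(S_1,\dots,S_T)$ of disjoint sets of size $J$, and each string is split equally among its appearances. For each tuple:

1. Antenna $i$ carries a codeword for $S_i$. Each user listens on its first antenna.
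2. At the start of each block, each of the $TJ$ users feeds back its $T$ channel coefficients. Real and imaginary parts are rounded to multiples of $P^{-1/2}$ and clipped at $\pm\ln P$. Call the resulting array $\hat{\mathbf H}$.
3. Let $\hat{\mathbf H}^-$ be obtained by negating, for every $i$, the coefficients from antenna $i$ to the users outside $S_i$. If some earlier unpaired block had array $\hat{\mathbf H}^-$, the BS pairs the two blocks and repeats the earlier inputs. Otherwise it sends new code symbols.

The arrays $\hat{\mathbf H}$ and $\hat{\mathbf H}^-$ are equally likely and range over a finite set. Hence all but $o(n)$ blocks are paired. The decoders know the pairing, and add the outputs of paired blocks.

Outside the clipping event, whose probability vanishes, each interfering coefficient in this sum has magnitude at most $\sqrt{2/P}$. The desired coefficient is doubled, up to an error of the same size. The interference power is then at most 2, so each set receives $\ln P$ nats per two channel uses. The total rate is $\gamma\ln P$.

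The feedback rate in this phase is $TJ\ln P$ per channel use. Its total is therefore
$$\frac{L_1}{J\gamma\ln P}\cdot TJ\ln P=2L_1.$$

*Totals.* The number of transmissions does not depend on $n$. The overall error probability thus vanishes for some fixed choice of codebooks. The duration is at most
$$\frac{L_1}{\ln P}\Big[\frac\sigma{N'-J}+\frac1{J\gamma}\Big]\le\frac{L_1}{D\ln P},$$
and we add idle time to reach equality. The total feedback is at most $(\sigma+2)L_1\le(\Lambda+5)L_1$. This proves (23). ∎

### C. The minimum amount of feedback

**Theorem 4** *Let $D/(K+T)\to\infty$, with $\min(M,N)\ge2D(\Lambda+5)$. Then, uniformly in $M,N,K,T$,*
$$b^*(D)=D\,\big[\Lambda+O(\ln\Lambda)\big]\ \sim\ D\ln\frac D{K+T}.$$
*Equivalently, as $b/(K+T)\to\infty$, the largest DoF that a total feedback rate $b\ln P$ supports, over all $M$ and $N$, is $(1+o(1))\,b\big/\ln\frac b{K+T}$.*

**Proof-** The first statement combines Theorems 2 and 3. The second follows by inverting it, since (22) holds for every $M$ and $N$. ∎

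*Remark 1-* Each delivered bit costs about $\Lambda$ bits of feedback. In the schemes of [5], [6], it costs $(D-K)/T$ bits. For fixed $K$ and $T$, those schemes exceed the minimum by a factor of order $D/\ln D$.

*Remark 2-* Let $K=T=1$, and let $D=N/(1+\frac12+\cdots+\frac1N)$ be the DoF achieved in [8]. By Theorem 2, any scheme that reaches this value needs at least $(1-o(1))N\ln P$ nats of feedback per channel use. To first order, this is the cost of feeding back every sample received by all $N$ users.

*Remark 3-* For $T\le2K$, the scheme of Theorem 3 uses only delayed outputs and no CSI feedback. The converse allows instantaneous feedback and even knowledge of the future of a user's own channel. In this regime, neither lowers the leading term of the feedback cost.

## IV. CONCLUSION

We have found the leading term of the minimum feedback rate in the MIMO-BC, over all codes and all functions of each user's own observations, when the multiplexing gain $D$ is large compared with $K+T$. It is $D\ln\frac D{K+T}\ln P$ nats per channel use. Feedback of quantized outputs, combined with a limited amount of CSI feedback, attains it.

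The result is asymptotic, and the lower bound (22) is positive only for very large $D/(K+T)$. The two bounds differ by $O(D\ln\Lambda)$, and they do not match when $T$ is comparable to or larger than $D$. The scheme needs arrays larger than $D$ by a logarithmic factor, and it relies on global CSI at the decoders, whose cost is not counted. We also leave open whether the converse holds when a user's feedback may depend on the channels of the other users.

## APPENDIX

We first note that, for positive integers $r,t$ and $s\ge r+t$,
$$\int_{\mathbb C^{r\times t}}\det(\mathbf I+\xi^\dagger\xi)^{-s}\,d\xi<\infty.\tag{24}$$
Indeed, write $\xi=[\xi',v]$ with last column $v$, and put $A=\mathbf I+\xi'\xi'^\dagger$. The determinant equals $(1+v^\dagger A^{-1}v)\det A$. Since $s>r$, integrating over $v$ leaves a constant times $(\det A)^{-(s-1)}$. Induction on $t$ proves (24).

*Proof of (6).* Let $A_\tau=(Q_\tau^{-1/2}\Delta_\tau^\dagger\Delta_\tau Q_\tau^{-1/2})^{1/2}$. If $E_\tau\in\mathbb C^{T\times T}$ satisfies $\|E_\tau-A_\tau\|_{\rm op}\le1$, then
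$$A_\tau^2\preceq2(\mathbf I+E_\tau^\dagger E_\tau),\qquad\mathbf I+E_\tau^\dagger E_\tau\preceq3(\mathbf I+A_\tau^2).$$
Let $C(E)$ be the cell with the same centers as $C$ and with shapes $2Q_\tau^{1/2}(\mathbf I+E_\tau^\dagger E_\tau)Q_\tau^{1/2}$. The first inequality gives $x\in C(E)$. Using the second one, and averaging over all such $E$, we obtain
$$\prod_\tau\det(\mathbf I+A_\tau^2)^{-g}\le c^n\int\mathbb 1\{x\in C(E)\}\prod_\tau\det(\mathbf I+E_\tau^\dagger E_\tau)^{-g}\,dE.$$
The left side is the integrand of (6). Integrate against $m$ and use (4), with
$$|C(E)|=2^{nT}|C|\prod_\tau\det(\mathbf I+E_\tau^\dagger E_\tau).$$
The remaining exponent is $a-g=-2T$, so (24) gives (6).

*Proof of (7).* Let $t_1,\dots,t_n$ be independent exponential variables with mean 4, and put $\delta_\tau=x_\tau-x'_\tau$. The integrand of (7) is the probability that $\|\delta_\tau\xi_\tau\|^2\le t_\tau$ for all $\tau$.

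Suppose that this event holds and that $x,x'\in C$. Then $\|\delta_\tau Q_\tau^{-1/2}\|_{\rm op}\le2$, so
$$\delta_\tau(Q_\tau^{-1}+\xi_\tau\xi_\tau^\dagger)\delta_\tau^\dagger\preceq(4+t_\tau)\mathbf I.$$
Hence $x$ lies in the cell with centers $x'_\tau$ and shapes
$$Q'_\tau=(4+t_\tau)\big[\mathbf I+(Q_\tau^{-1}+\xi_\tau\xi_\tau^\dagger)^{-1}\big]\succeq\mathbf I.$$
Since $Q_\tau^{-1}\preceq\mathbf I$,
$$\det Q'_\tau=(4+t_\tau)^T\,\frac{\det(\mathbf I+Q_\tau^{-1}+\xi_\tau\xi_\tau^\dagger)}{\det(Q_\tau^{-1}+\xi_\tau\xi_\tau^\dagger)}\le(8+2t_\tau)^T\det Q_\tau\,\frac{\det(\mathbf I+\xi_\tau^\dagger\xi_\tau)}{\det(\mathbf I+\xi_\tau^\dagger Q_\tau\xi_\tau)}.$$
Applying (4) to this cell and averaging over the $t_\tau$ gives (7).
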